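\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Semigroup That Does Not Act on the Besov Spaces]
{An Explicit Semigroup That Does Not Act on the Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Jovovic and Smith proved that, for each $1<p<2$, some semigroup $\{\phi_t\}$ of analytic self-maps of the disk is contained in the Besov space $\B_p$ although its composition operators $\{C_t\}$ are not bounded there. We give a short, elementary proof based on a vector field written in closed form. The resulting semigroup serves for all $1<p<2$ at once. Every $C_t$ with $t>0$ is unbounded on $\B_p$, while $C_tf\to f$ as $t\to0^+$ for a dense set of $f\in\B_p$.
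\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $H(\D)$ the space of functions analytic in $\D$. By a semigroup we mean a family $\{\phi_t\}_{t\ge0}$ of analytic self-maps of $\D$ such that
\begin{enumerate}
\item[(SG1)] $\phi_0$ is the identity;
\item[(SG2)] $\phi_s\circ\phi_t=\phi_{s+t}$ whenever $s,t\ge0$;
\item[(SG3)] $\phi_t(z)$ is jointly continuous in $t\ge 0$ and $z\in\D$.
\end{enumerate}
Its composition operators are $C_tf=f\circ\phi_t$. The semigroup \textit{acts} on a Banach space $X\subset H(\D)$ when each $C_t$ is a bounded operator on $X$. As in \cite{AJS}, we put
$$
(\phi_t,X)=\{f\in X\,:\,\|C_tf-f\|_X\to0\text{ as }t\to0^+\}.
$$

The subject began with Berkson and Porta \cite{BP}, who showed that every semigroup acts on the Hardy space $X=H^p$, $1\le p<\infty$, with $(\phi_t,X)=X$. Siskakis \cite{Sis} proved the same for the Dirichlet space $\B_2$, and Anderson, Jovovic and Smith \cite{AJS} did so for the Besov spaces $\B_p$, $p\ge2$.

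\subsection{Semigroups contained in $\B_p$}
A semigroup that acts on $\B_p$ is contained in $\B_p$, because $\phi_t$ is the image of the identity function under $C_t$. The main theorem of \cite{AJS} says that the converse fails when $1<p<2$: for each such $p$ there is a semigroup $\{\phi_t\}\subset\B_p$ that does not act on $\B_p$ \cite[Theorem 3.6]{AJS}. For that semigroup, $(\phi_t,\B_p)$ is moreover dense in $\B_p$ \cite[Corollary 3.9]{AJS}.

The example in \cite{AJS} comes from the Riemann map onto the plane with infinitely many radial slits removed, the slits depending on $p$. Its analysis uses distortion theorems, the Gehring--Hayman theorem, hyperbolic convexity of disks, estimates of harmonic measure, and the description of Carleson measures for $\B_p$.

Our aim is a proof that needs none of these tools. We prescribe the vector field instead of a Riemann map. In the upper half-plane, our semigroup is the flow of
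$$
\frac{dw}{dt}=i\left(1-e^{i\sqrt w\,\tan\sqrt w}+\frac1{\sqrt{1-iw}}\right).
$$
The last term keeps the field from being too small, and membership in $\B_p$ follows from a pointwise bound. But that term fades at infinity, and suitable translates of the field converge to $i(1-e^{iNw})$, for any positive integer $N$; see Proposition \ref{field}. The flows of these limiting fields can be computed, and they are large in $\B_p$ when $N$ is large; see Proposition \ref{model}. Since the Besov seminorm does not see translations, no $C_t$ with $t>0$ can be bounded. This gives Theorem \ref{main}, in which one semigroup works for all $1<p<2$. The density statement is Corollary \ref{dense}.

Several ideas are borrowed. Describing a semigroup by its vector field goes back to \cite{BP}, and the use of M\"obius invariance to study composition on $\B_p$ to \cite{AFP}. Functions whose translates approximate many different functions were introduced by Birkhoff \cite{Bir}, and bounded ones by Heins \cite{Hei}. Our limiting flows play the part of the closely spaced slits of \cite{AJS}. No result of \cite{AJS} is used in the proofs.

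\vskip .2in

{\it Notation for constants.}
We write $a\lesssim b$, or $b\gtrsim a$, if $a/b$ is bounded by a constant that depends at most on $p$ and $t$.

\section{Background}

\subsection{Some facts about flows}
Let $\U=\{z=x+iy\,:\,y>0\}$. Call an analytic function $Q$ on $\U$ \textit{admissible} if $\Re Q>0$ and $|Q|\le3$. For such a $Q$ and $z\in\U$, consider the problem
$$
\frac{dw}{dt}=iQ(w),\qquad w(0)=z.
$$
The solution has increasing imaginary part and speed at most $3$. Up to time $t$ it therefore stays in the compact convex set
\begin{align}\label{trap}
K(z,t)=\{w\,:\,|w-z|\le3t,\ \Im w\ge\Im z\}\subset\U,
\end{align}
and so it exists for all $t\ge0$. We denote it by $\psi_t(z)$ and call $\{\psi_t\}$ the \textit{flow} of $Q$. By uniqueness of solutions and their analytic dependence on the initial value \cite[Chapter 1]{CL}, the $\psi_t$ are analytic self-maps of $\U$ satisfying (SG1)--(SG3) there. Differentiating $\psi_t(\psi_s(z))=\psi_{t+s}(z)$ with respect to $s$ at $s=0$ gives the familiar formula for the $z$-derivative,
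\begin{align}\label{deriv}
\psi_t'(z)=\frac{Q(\psi_t(z))}{Q(z)}.
\end{align}

We also need the standard fact that the flow depends continuously on $Q$.

\begin{lem}\label{cont}
Let $Q_n$ and $Q$ be admissible, with flows $\{\psi_{n,t}\}$ and $\{\psi_t\}$. If $Q_n\to Q$ uniformly on compact subsets of $\U$, then $\psi_{n,t}(z)\to\psi_t(z)$ and $\psi_{n,t}'(z)\to\psi_t'(z)$ for all $z\in\U$ and $t\ge0$.
\end{lem}

\begin{proof}
Let $\eps_n$ and $L$ be the maxima of $|Q_n-Q|$ and $|Q'|$ on $K(z,t)$. For $s\le t$, the distance $d(s)=|\psi_{n,s}(z)-\psi_s(z)|$ satisfies $d(s)\le t\eps_n+L\int_0^sd(u)\,du$. Gronwall's inequality gives $d(t)\le t\eps_ne^{Lt}\to0$. The derivatives then converge by (\ref{deriv}).
\end{proof}

\subsection{The Besov spaces $\B_p$}
For $p>1$, the space $\B_p$ consists of the $f\in H(\D)$ for which
$$
\|f\|_p^p=\int_\D|f'(\zeta)|^p(1-|\zeta|^2)^{p-2}\,dA(\zeta)<\infty,
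$$
where $dA$ is area measure. Its norm is $|f(0)|+\|f\|_p$. The function $\sigma(z)=(z-i)/(z+i)$ maps $\U$ conformally onto $\D$, and
$$
|\sigma'(z)|=\frac2{|z+i|^2},\qquad 1-|\sigma(z)|^2=2y\,|\sigma'(z)|.
$$
A change of variables therefore gives
\begin{align}\label{halfplane}
\|f\|_p=\|f\circ\sigma\|_{p,\U},\qquad\text{where}\quad
\|g\|_{p,\U}^p=\int_\U|g'(z)|^p(2y)^{p-2}\,dA(z).
\end{align}
The seminorm $\|\cdot\|_{p,\U}$ is unchanged by real translations of the variable.

Finally, $|z+i|\ge\max(1,|z|)$ on $\U$, so polar coordinates show that, for $p>1$,
\begin{align}\label{majorant}
\int_\U\frac{y^{p-2}\,dA(z)}{|z+i|^{3p/2}}
\le\int_0^\pi(\sin\theta)^{p-2}\,d\theta\int_0^\infty\frac{r^{p-1}\,dr}{\max(1,r)^{3p/2}}<\infty.
\end{align}

\section{A composition semigroup on $\B_p$}

We begin with a family of flows that can be computed exactly.

\begin{prop}\label{model}
Let $p>1$ and $t>0$. For a positive integer $N$, let $\{\chi_{N,t}\}$ be the flow of the admissible function $1-e^{iNz}$. Then
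$$
\|\sigma\circ\chi_{N,t}\|_{p,\U}^p\gtrsim N^{2-p}.
$$
\end{prop}

\begin{proof}
Write $\chi=\chi_{N,t}$. The substitution $u=e^{-iNw}$ turns $dw/dt=i(1-e^{iNw})$ into $du/dt=N(u-1)$. Hence
$$
e^{-iN\chi(z)}=1+e^{Nt}(e^{-iNz}-1),
$$
and logarithmic differentiation in $z$ gives
\begin{align}\label{modelderiv}
\frac1{\chi'(z)}=1-e^{iNz}+e^{-Nt}e^{iNz}.
\end{align}
Consider the $N$ disjoint trapezoids
$$
T_k=\{x+iy\,:\,e^{-Nt}<Ny<1,\ \ 0<x-2\pi k/N<y\},\qquad 0\le k<N.
$$
Let $z\in T_k$. Since $|1-e^{iw}|\le|w|$ for $w\in\U$, we have $|1-e^{iNz}|\le|Nz-2\pi k|\le2Ny$. Also $e^{-Nt}<Ny$, so (\ref{modelderiv}) yields $|\chi'(z)|\ge1/(3Ny)$. Next, $|z+i|<7$, so $|\chi(z)+i|\le7+3t$ by (\ref{trap}), and thus $|\sigma'(\chi(z))|\gtrsim1$. The cross section of $T_k$ at height $y$ has length $y$. Therefore
$$
\|\sigma\circ\chi\|_{p,\U}^p\gtrsim\sum_{k=0}^{N-1}\int_{T_k}\frac{y^{p-2}}{(Ny)^p}\,dA
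=N^{1-p}\int_{e^{-Nt}/N}^{1/N}\frac{dy}y=t\,N^{2-p}.\qedhere
$$
\end{proof}

Next we place all of these fields inside a single one. Using principal square roots, define for $z\in\U$
\begin{align}\label{defP}
P(z)=1-e^{iF(z)}+(1-iz)^{-1/2},\qquad F(z)=\sqrt z\,\tan\sqrt z.
\end{align}

\begin{prop}\label{field}
The function $P$ is admissible, and
\begin{enumerate}
\item[(1)] $|P(z)|\ge\frac12|z+i|^{-1/2}$ for $z\in\U$;
\item[(2)] for each positive integer $N$ there are real numbers $x_n$ such that $P(z+x_n)\to1-e^{iNz}$ uniformly on compact subsets of $\U$.
\end{enumerate}
\end{prop}

\begin{proof}
The partial fraction expansion of the tangent gives
$$
F(z)=\sum_{k=0}^\infty\frac{2z}{(k+\frac12)^2\pi^2-z}.
$$
Each term maps $\U$ into $\U$, so $|e^{iF}|<1$ on $\U$. Since $\Re(1-iz)>1$, the last term of $P$ has argument in $(-\pi/4,\pi/4)$ and modulus $|z+i|^{-1/2}<1$. Thus $|P|\le3$ and $\Re P\ge\frac12|z+i|^{-1/2}$, which proves admissibility and (1).

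For (2), choose $\alpha\in(0,\pi/2)$ with $2N\cos^2\alpha=1$, and let $a_n=(n\pi+\alpha)^2$. All limits below are uniform for $z$ in bounded sets. As $n\to\infty$ we have $\sqrt{a_n+z}-n\pi\to\alpha$, and so
$$
F'(a_n+z)=\frac1{2\cos^2\sqrt{a_n+z}}+\frac{\tan\sqrt{a_n+z}}{2\sqrt{a_n+z}}\to\frac1{2\cos^2\alpha}=N.
$$
Integrating, we get $F(a_n+z)=F(a_n)+Nz+o(1)$. Because $F(a_n)$ is real, there is $b_n\in[0,2\pi]$ with $F(a_n)+Nb_n\in2\pi\mathbb Z$. Put $x_n=a_n+b_n$. Then $e^{iF(z+x_n)}\to e^{iNz}$, while the last term of $P(z+x_n)$ tends to $0$ because $x_n\to\infty$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{main}
Let $\{\psi_t\}$ be the flow of the function $P$ in (\ref{defP}), and let $\phi_t=\sigma\circ\psi_t\circ\sigma^{-1}$. The semigroup $\{\phi_t\}$ is contained in $\B_p$ for every $p>1$. If $1<p<2$, then $C_t$ is not bounded on $\B_p$ for any $t>0$; in particular, $\{\phi_t\}$ does not act on $\B_p$.
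\end{thm}

\begin{proof}
We start with membership. From (\ref{deriv}) and Proposition \ref{field}(1), we have $|\psi_t'(z)|\le6|z+i|^{1/2}$. From (\ref{trap}),
$$
|z+i|\le|\psi_t(z)+i|+3t\le(1+3t)|\psi_t(z)+i|.
$$
Consequently
\begin{align}\label{pointwise}
|(\sigma\circ\psi_t)'(z)|=\frac{2|\psi_t'(z)|}{|\psi_t(z)+i|^2}\le\frac{12(1+3t)^2}{|z+i|^{3/2}},
\end{align}
and $\|\phi_t\|_p=\|\sigma\circ\psi_t\|_{p,\U}<\infty$ by (\ref{majorant}).

\smallskip

Now let $1<p<2$ and $t>0$, and suppose that $C_t$ is bounded on $\B_p$, with norm $M$. Applying $C_t$ to $f-f(0)$ shows that $\|f\circ\phi_t\|_p\le M\|f\|_p$ for $f\in\B_p$. By (\ref{halfplane}), this means that
\begin{align}\label{bounded}
\|g\circ\psi_t\|_{p,\U}\le M\|g\|_{p,\U}
\end{align}
for every $g$ analytic in $\U$ with $\|g\|_{p,\U}<\infty$.

Fix $N$, and take $x_n$ from Proposition \ref{field}(2). The flow of $P(z+x_n)$ is $\psi_{n,t}(z)=\psi_t(z+x_n)-x_n$. Use (\ref{bounded}) with $g(z)=\sigma(z-x_n)$. By translation invariance we obtain
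$$
\|\sigma\circ\psi_{n,t}\|_{p,\U}\le M\|\sigma\|_{p,\U}.
$$
Lemma \ref{cont} shows that $(\sigma\circ\psi_{n,t})'\to(\sigma\circ\chi_{N,t})'$ pointwise as $n\to\infty$. Hence, by Proposition \ref{model} and Fatou's lemma,
$$
N^{2-p}\lesssim\|\sigma\circ\chi_{N,t}\|_{p,\U}^p\le M^p\|\sigma\|_{p,\U}^p.
$$
The right side is finite and independent of $N$. Since $p<2$, letting $N\to\infty$ gives a contradiction.
\end{proof}

\begin{rem}
The semigroup in \cite{AJS} fixes the origin, whereas ours has no fixed point in $\D$. The geometric reason for unboundedness is nevertheless similar. The boundary of $\chi_{N,t}(\U)$ is a comb with period $2\pi/N$ and height about $t$, and the factor $N^{2-p}$ corresponds to the factor $n_I^{2-p}$ in the Carleson measure estimate of \cite{AJS}.
\end{rem}

The bound (\ref{pointwise}) also gives the density statement.

\begin{cor}\label{dense}
Let $1<p<2$ and let $\{\phi_t\}\subset\B_p$ be the semigroup of Theorem \ref{main}. Then $(\phi_t,\B_p)$ is dense in $\B_p$, although $\{\phi_t\}$ does not act on $\B_p$.
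\end{cor}

\begin{proof}
The polynomials are dense in $\B_p$ \cite[Proposition 2]{AFP}, so it is enough to show that each polynomial $q$ belongs to $(\phi_t,\B_p)$. Since $q'$ is bounded on $\D$, (\ref{pointwise}) shows that, for $0\le t\le1$, the functions $|(q\circ\sigma\circ\psi_t)'|$ are bounded by a fixed multiple of $|z+i|^{-3/2}$. By (\ref{deriv}), $(q\circ\sigma\circ\psi_t)'\to(q\circ\sigma)'$ pointwise as $t\to0^+$. Dominated convergence, with (\ref{halfplane}) and (\ref{majorant}), gives $\|q\circ\phi_t-q\|_p\to0$. Also $q(\phi_t(0))\to q(0)$, and so $C_tq\to q$ in $\B_p$.
\end{proof}

\end{document}
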